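\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{tikz}

\newcommand{\pch}{\chi_{\rho}}
\newcommand{\diam}{{\rm diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf A short proof that subcubic graphs have unbounded packing chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bre\v{s}ar and Ferme [Discrete Math.~341 (2018) 2337--2342] constructed subcubic graphs $G_k$ with diameter at most $2k+6$ and packing chromatic number at least $2k+9$. Starting from the Petersen graph with subdivided spokes, we obtain from two short lemmas subcubic graphs with the stronger bounds $2k+4$ and $2^k+2k+7$. The same method gives a short proof of the original bounds for the graphs $G_k$ themselves.
\end{abstract}

\noindent {\bf Key words:} packing coloring, subcubic graph, diameter, Petersen graph.

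\medskip\noindent
{\bf AMS Subj.\ Class:} 05C15, 05C12, 05C70

\bigskip

We write $d(u,v)$ for the distance between vertices $u$ and $v$ of a graph $G$, and $\diam(G)$ for the largest such distance. A {\em packing coloring} of $G$ assigns positive integers to the vertices so that distinct vertices of the same color $i$ are at distance more than $i$. The least possible value of the largest color is the {\em packing chromatic number} $\pch(G)$. A packing coloring of $G$ restricts to a packing coloring of each subgraph, and it uses each color $i\ge\diam(G)$ at most once. A graph is {\em subcubic} if its maximum degree is at most $3$.

Packing colorings go back to Goddard et al.~\cite{goddard}, who asked whether $\pch$ is bounded on subcubic graphs; see~\cite{survey} for a survey. After examples requiring $13$ colors~\cite{gt} and $14$ colors~\cite{bkrw} had been found, Balogh, Kostochka and Liu~\cite{bkl} gave a negative answer by analyzing random cubic graphs. Bre\v{s}ar and Ferme~\cite{bf} then found explicit subcubic graphs $G_k$ with $\diam(G_k)\le 2k+6$ and $\pch(G_k)\ge 2k+9$. Their proof rests on a case analysis of the colorings of a $15$-vertex graph $H$, and on two case analyses of the pairs of vertices of a $35$-vertex graph $G_0$.

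In this note we first give a simpler family that satisfies stronger bounds (Theorem~\ref{th:Q}). This needs only Lemmas~\ref{lem:Q} and~\ref{lem:double}. We then prove the theorem of~\cite{bf} for the original graphs as well (Theorem~\ref{th:G}). The doubling operation, the routing of paths through vertices of degree $2$, and the loss of two colors in each step are ideas from~\cite{bf}, and two copies of a graph were already joined at vertices of degree $2$ in~\cite{bkrw}. The simplification has three sources. We use a new initial graph, we carry the routing property through the induction so that no distances in binary trees have to be computed, and we count the vertices of large color by means of paths on four vertices. For the graph $G_0$, one averaging argument replaces both analyses of pairs.

Given a packing coloring, call a vertex {\em high} if its color is at least $3$. Along a path without high vertices the colors $1$ and $2$ alternate, while two vertices of color $2$ cannot be at distance $2$. This gives the following well-known fact (cf.~\cite{goddard}), which we use throughout.
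\begin{quote}
{\em Every path on at least four vertices contains a high vertex. Consequently, every cycle of length at least five contains two high vertices.}
\end{quote}

A vertex of degree $2$ will be called a {\em port}. For integers $D\ge 1$ and $r\ge 4$, a subcubic graph $F$ is a {\em $(D,r)$-graph} if
\begin{itemize}
\item[(A)] for all vertices $u,v$, possibly equal, some port $t$ satisfies $d(u,t)+d(t,v)\le D$;
\item[(B)] in every packing coloring of $F$, at least $r$ vertices have color at least $D$.
\end{itemize}
Condition (A) bounds the diameter by $D$, so the $r$ vertices in (B) have distinct colors. Thus every $(D,r)$-graph $F$ satisfies
\begin{equation}\label{eq:bounds}
\diam(F)\le D \qquad\text{and}\qquad \pch(F)\ge D+r-1.
\end{equation}

Our initial graph $Q_0$ is the Petersen graph with its spokes subdivided; see Fig.~\ref{fig:Q}. With indices in $\mathbb{Z}_5$, it consists of the outer cycle with edges $u_iu_{i+1}$, the inner cycle with edges $v_iv_{i+2}$, and the five paths $u_it_iv_i$, which we still call {\em spokes}.

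\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,4}{
\coordinate (u\i) at ({90+72*\i}:2.6);
\coordinate (t\i) at ({90+72*\i}:1.75);
\coordinate (v\i) at ({90+72*\i}:1);
\draw (u\i)--(t\i)--(v\i);}
\draw (u0)--(u1)--(u2)--(u3)--(u4)--cycle;
\draw (v0)--(v2)--(v4)--(v1)--(v3)--cycle;
\foreach \i in {0,...,4}{
\draw[fill=white] (u\i) circle (3pt);
\draw[fill=black] (t\i) circle (3pt);
\draw[fill=white] (v\i) circle (3pt);
\node at ({90+72*\i}:3) {$u_{\i}$};
\node at ({102+72*\i}:1.78) {$t_{\i}$};
\node at ({111+72*\i}:1.08) {$v_{\i}$};}
\end{tikzpicture}
\caption{The graph $Q_0$, with its ports in black}
\label{fig:Q}
\end{figure}

\begin{lemma}\label{lem:Q}
The graph $Q_0$ is a $(4,5)$-graph.
\end{lemma}

\begin{proof}
The ends of two distinct spokes are adjacent on one of the two $5$-cycles and at distance $2$ on the other. Hence any two spokes lie on a common $7$-cycle, and $\diam(Q_0)\le 3$. As every vertex is within distance $1$ of a port, (A) holds with $D=4$.

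Color $3$ occurs at most once, so for (B) it suffices to find six high vertices. Suppose that some spoke, say $u_0t_0v_0$, has no high vertex. Then its four neighbors $u_1,u_4,v_2,v_3$ are high, and the paths $t_2u_2u_3t_3$ and $t_1v_1v_4t_4$ supply two more.

It remains to exclude that every spoke has exactly one high vertex. In that case take two high vertices $v_i,v_j$ of the inner cycle. None of $t_i,u_i,u_j,t_j$ is high, so each of the two arcs of the outer cycle between $u_i$ and $u_j$ has a high interior vertex. These two vertices $u_p,u_q$ are not adjacent. Hence $t_pv_pv_qt_q$ is a path, and it has no high vertex, a contradiction.
\end{proof}

The {\em double} $F^*$ of a subcubic graph $F$ consists of two disjoint copies of $F$ and, for each port $t$ of $F$, a new vertex $t^*$ adjacent to both copies of $t$. It is subcubic, and its ports are exactly the new vertices.

\begin{lemma}\label{lem:double}
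If $F$ is a $(D,r)$-graph, then $F^*$ is a $(D+2,\,2r-4)$-graph.
\end{lemma}

\begin{proof}
Let $u,v\in V(F^*)$. If neither is new, apply (A) to the corresponding vertices of $F$ to get a port $t$. Then $d(u,t^*)+d(t^*,v)\le D+2$, whichever copies contain $u$ and $v$. If, say, $u$ is new, then $u$ itself is a suitable port, since it is within distance $D+1$ of all vertices of both copies, and so within distance $D+2$ of $v$. This proves (A).

In a packing coloring of $F^*$, each copy of $F$ has at least $r$ vertices of color at least $D$, and it uses each of the colors $D$ and $D+1$ at most once. So each copy has at least $r-2$ vertices of color at least $D+2$, which proves (B).
\end{proof}

For $k\ge 1$ let $Q_k=Q_{k-1}^*$.

\begin{theorem}\label{th:Q}
For every $k\ge 0$ the graph $Q_k$ is subcubic, $\diam(Q_k)\le 2k+4$, and $\pch(Q_k)\ge 2^k+2k+7$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:Q} and~\ref{lem:double} and induction, $Q_k$ is a $(2k+4,\,2^k+4)$-graph. Apply~\eqref{eq:bounds}.
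\end{proof}

In particular, $\diam(Q_k)\le 2k+6$ and $\pch(Q_k)\ge 2k+9$ for every $k\ge 1$, so we already have an explicit family with the bounds of~\cite{bf}.

We now turn to the original graphs, for which only Lemma~\ref{lem:Q} has to be replaced. The graph $H$ of Fig.~\ref{fig:H} consists of the $6$-cycles $y_1y_2y_3y_7y_6y_5$ and $z_1z_2z_3z_7z_6z_5$, the paths $y_2y_4y_6$, $z_2z_4z_6$ and $y_4wz_4$, and the edges $y_3z_1$ and $y_5z_7$. Put $Y=\{y_1,\ldots,y_7\}$ and $Z=\{z_1,\ldots,z_7\}$. We use two automorphisms of $H$, both fixing $w$. The first, $\sigma$, maps $y_i$ to $y_{8-i}$ and $z_i$ to $z_{8-i}$. The second, $\tau$, is the left-right reflection of the figure, and it exchanges $Y$ and $Z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s/\o in {y/0,z/5}{
\coordinate (\s1) at (\o,2);
\coordinate (\s2) at (\o+1.2,1.7);
\coordinate (\s3) at (\o+2.4,2);
\coordinate (\s4) at (\o+1.2,1);
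\coordinate (\s5) at (\o,0);
\coordinate (\s6) at (\o+1.2,0.3);
\coordinate (\s7) at (\o+2.4,0);
\draw (\s1)--(\s2)--(\s3)--(\s7)--(\s6)--(\s5)--cycle;
\draw (\s2)--(\s4)--(\s6);
\foreach \i in {1,2,3}{\node[above=2pt] at (\s\i) {$\s_{\i}$};}
\foreach \i in {5,6,7}{\node[below=2pt] at (\s\i) {$\s_{\i}$};}}
\coordinate (w) at (3.7,1);
\draw (y4)--(w)--(z4);
\draw (y3)--(z1);
\draw (y5) .. controls (1.8,-1.2) and (5.6,-1.2) .. (z7);
\node[left=2pt] at (y4) {$y_4$};
\node[right=2pt] at (z4) {$z_4$};
\node[above=2pt] at (w) {$w$};
\foreach \p in {y2,y3,y4,y5,y6,z1,z2,z4,z6,z7}{\draw[fill=white] (\p) circle (3pt);}
\foreach \p in {w,y1,y7,z3,z5}{\draw[fill=black] (\p) circle (3pt);}
\end{tikzpicture}
\caption{The graph $H$ of~\cite{bf}, with its ports in black}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:H}
In every packing coloring of $H$, at least four vertices have color at least $4$.
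\end{lemma}

\begin{proof}
Let $S$ be the set of high vertices. Each of $Y\cup\{w\}$ and $Z$ induces a graph of diameter $3$, so color $3$ occurs at most twice. We may therefore assume that $|S|\le 5$ and, using $\tau$, that $|S\cap Y|\le 2$. The three cycles within $Y$ have lengths $5,5,6$, and only $y_2$ and $y_6$ lie on all three. Thus $S\cap Y=\{y_2,y_6\}$.

The disjoint paths $y_1y_5z_7z_3$, $y_7y_3z_1z_5$ and $y_4wz_4z_2$ now contain all the remaining high vertices, one each. So $z_6\notin S$, and by the symmetry $\sigma$ also $z_2\notin S$. The paths $y_1y_5z_7z_6$ and $y_7y_3z_1z_2$ force $z_7,z_1\in S$. Then $z_3\notin S$, and the path $z_3z_2z_4z_6$ forces $z_4\in S$. Hence $S=\{y_2,y_6,z_1,z_4,z_7\}$. These five vertices are pairwise within distance $3$, so at most one of them has color $3$.
\end{proof}

The graph $G_0$ of~\cite{bf} consists of two copies of $H$ and five new vertices $a,b,c,d,x$. Each new vertex is joined to one port of each copy, every port being used once, and $x$ is joined to the two copies of $w$. The way in which the other ports are paired will not matter.

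\begin{lemma}\label{lem:G0}
The graph $G_0$ is a $(6,4)$-graph.
\end{lemma}

\begin{proof}
For $u\in V(H)$ let $f(u)$ be the sum of the distances in $H$ from $u$ to the ports, with $w$ counted twice. Up to the symmetries generated by $\sigma$ and $\tau$ there are five vertices $u$, and their distances to the ports are as follows.
\[
\begin{array}{c|ccccc|c}
u & w & y_1 & y_7 & z_3 & z_5 & f(u)\\ \hline
w   & 0&3&3&3&3&12\\
y_1 & 3&0&3&3&4&16\\ \hline
y_2 & 2&1&2&4&3&14\\
y_3 & 3&2&1&3&2&14\\
y_4 & 1&2&2&4&4&14
\end{array}
\]
So every port is within distance $4$ of every vertex of $H$, and $f(u)=14$ whenever $u$ is not a port. If neither $u$ nor $v$ is a port, then $6\,d(u,v)\le f(u)+f(v)=28$. Hence $\diam(H)\le 4$, and each copy of $H$ uses each of the colors $4$ and $5$ at most once. By Lemma~\ref{lem:H}, each copy has two vertices of color at least $6$, which proves (B).

For (A), let $u,v\in V(G_0)$. The ports of $G_0$ are the new vertices. Each of them is within distance $5$ of all vertices of both copies of $H$, and so within distance $6$ of every vertex. Thus if $u$ or $v$ is new, we take that vertex as $t$. Failing this, if $u$ or $v$ has a new neighbor, we take that neighbor. Otherwise neither $u$ nor $v$ is a port of its copy of $H$, and the six numbers $d(u,t)+d(t,v)$ for $t=a,b,c,d,x,x$ add up to at most $2(14+6)=40$. One of them is therefore at most $6$.
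\end{proof}

In~\cite{bf}, the graph $G_k$ is formed from $2^k$ copies of $G_0$ by adding, for each $t\in\{a,b,c,d,x\}$, a perfect binary tree of depth $k$ whose leaves are the copies of $t$, with the copies of $G_0$ taken in the same order in all five trees. The ports of $G_k$ are the five roots. Deleting them leaves two copies of $G_{k-1}$, and each root is adjacent to the two copies of one port of $G_{k-1}$. In other words, $G_k=G_{k-1}^*$.

\begin{theorem}[Bre\v{s}ar and Ferme~\cite{bf}]\label{th:G}
The bounds $\diam(G_k)\le 2k+6$ and $\pch(G_k)\ge 2k+9$ hold for every $k\ge 1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:G0} and~\ref{lem:double} and induction, $G_k$ is a $(2k+6,\,4)$-graph. Apply~\eqref{eq:bounds}.
\end{proof}

The two theorems differ because Lemma~\ref{lem:double} doubles the quantity $r-4$, which is $0$ in Lemma~\ref{lem:G0} and $1$ in Lemma~\ref{lem:Q}. The graphs $Q_k$ contain a subdivided Petersen graph, so they do not settle the question from~\cite{bf} whether $\pch$ is bounded on planar subcubic graphs. On the other hand, $Q_k$ has $20\cdot 2^k-5$ vertices, and hence $\pch(Q_k)>|V(Q_k)|/20$. The packing chromatic number of a subcubic graph can thus be linear in its order, and the answer to the following question is at least $1/20$.

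\begin{question}
What is the supremum of the numbers $\gamma$ such that $\pch(G)\ge\gamma\,|V(G)|$ for infinitely many subcubic graphs $G$?
\end{question}

\end{document}
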